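\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}_c}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title{Searchable Menus on Trees and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A menu is searchable if greedy search leads every type to a best option. Yang and Dworczak (2026) characterize the menus that are searchable along a line, and show that a seller of $n$ goods then needs only an upgrade menu with at most $n$ tiers. They leave open search on trees and partial orders. We study arbitrary search graphs. Their characterization extends to all trees, finite or infinite, and among finite graphs it holds exactly on block graphs. Branching does not raise revenue: for every type distribution, upgrade menus with at most $n$ tiers do as well as menus searchable on any tree. With two or more goods, this fails on every graph that has a cycle. If the graph may have $c$ independent cycles and marginal costs are constant, some optimal menu has at most $n^2+(n+1)c$ tiers. This bound is attained for all $n\ge2$, all $c\ge 0$, and all positive costs. At zero cost the coefficient $n+1$ remains exact.

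\medskip
\noindent\textbf{Keywords:} Multidimensional screening, searchable menus, greedy search, trees, upgrade menus, menu size
\end{abstract}

\section{Introduction}

A seller of two goods who faces a perfectly optimizing buyer may want to offer infinitely many options \citep{DDT}, and for generic type distributions she does \citep{LNP}. \citet{YD}, henceforth YD, show that this complexity disappears if the buyer must be able to find a best option by walking along a list. Their main characterization (their Theorem 1) says that such a walk always succeeds exactly when the sets of types who gain from successive steps are nested. Their leading application (their Theorem 2) says that, for a full-support density with finite first moments, some revenue-maximizing list is an upgrade menu with no more tiers than goods.

Many menus are not lists. A customer may choose a product family and then a grade within it, or reach the same package by adding features in different orders. YD analyze one such structure, a grid of separate component menus, and pose search on trees and on partially ordered sets as an open direction. This paper determines how far their two theorems extend, and what replaces the bound of $n$ tiers when it fails.

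Our first result concerns the characterization (Theorem~\ref{thm:char}). Incremental nesting is equivalent to searchability on every tree, including trees with a continuum of options. On an arbitrary finite graph it is equivalent to searchability of every connected submenu. It is equivalent to searchability itself, in all environments, if and only if the graph is a block graph.

Our second result concerns the multiproduct monopolist (Theorem~\ref{thm:tree}). Trees implement outcomes that no list can implement, since different branches can specialize in different goods. Nevertheless, they never raise revenue. The sparse upgrade menus of YD are optimal among all menus searchable on trees, and no density or support assumption is needed. With two or more goods, trees are the only graphs with this property: any graph with a cycle beats all trees for some full-support density. The positive part follows from a fact that does not mention search. Every mechanism with a quasi-convex payment rule is dominated, type by type, by an upgrade tariff (Proposition~\ref{prop:qc}).

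Our third result covers all finite graphs and allows production costs (Theorem~\ref{thm:cycles}). If the search graph may have $c$ independent cycles, the seller needs at most
\[
n^2+(n+1)c
\]
tiers. For $n\ge2$ goods with positive marginal costs, this number is exact for every $c$, and it is attained on the Hasse diagram of a partial order. At zero cost, the exact number is $n$ when $c=0$. When $c\ge1$ we show that it lies between $n+(n+1)c$ and $n^2+(n+1)c$; we do not determine the additive term in that case.

\paragraph{Related Literature.}
The closest work is YD. We use their model, their nesting condition, and their device of rescaling upgrades while holding indifference hyperplanes fixed. The extreme-point approach to multidimensional screening is due to \citet{MV}. \citet{LN} connect it to the decomposition of convex bodies and show that, without a search constraint, extreme points place no bound on menu size. Describing deformations of a polytope by edge lengths and closing conditions on polygons is classical; see \citet{Smilansky} and \citet{PP}. What we add is a count of the feasibility constraints that can bind, with a matching construction. That construction uses the flow duality of \citet{CDW} and a separation of price scales in the spirit of \citet{HN}.

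The characterizations have relatives in other fields. Single-peaked preferences on trees go back to \citet{Demange}; see \citet{EST} for general graphs. Local-to-global properties of functions on graphs are studied by \citet{BC} and \citet{BCCV}, and part (ii) of Theorem~\ref{thm:char} is a simple argument of that kind. Proposition~\ref{prop:linear} adapts to menus the known fact that greedy nearest-neighbor search succeeds exactly on supergraphs of the Delaunay graph \citep{GHS}.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:char} gives the characterizations. Sections~\ref{sec:tree} and~\ref{sec:cycles} study the monopolist on trees and on general graphs. Section~\ref{sec:conclusion} concludes. Full proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

\paragraph{Preliminaries.}
An agent of type $\theta\in\Theta$ gets utility $u(x,\theta)$ from outcome $x$, and zero from an outside option. A \term{menu} $\M$ is a set of outcomes that contains the outside option, or an option that all types weakly prefer to it.\footnote{YD require the outside option itself. It is present in the upgrade menus of Theorem~\ref{thm:tree} and in all our examples. The upper bound in Theorem~\ref{thm:cycles} allows a free option to take its place.}

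\paragraph{Search on Graphs.}
Place the options of a finite menu on the vertices of a connected graph $G$, one on each vertex. An option is a \term{local maximum} for $\theta$ if no neighbor is strictly better. The menu is \term{searchable on $G$} if, for every type, (i) every local maximum is optimal and (ii) the optimal options induce a connected subgraph. By (i), from any option there is an \term{improving path}, along which utility strictly rises, that ends at an optimal option. Search on a partial order means search on its Hasse diagram.

The \term{cycle rank} of $G=(V,E)$ is $|E|-|V|+1$. It is zero exactly for trees, and it cannot increase when we pass to a minor, that is, when we delete vertices or edges or contract edges. We call $G$ a \term{block graph} if any two vertices on a common cycle are adjacent. Trees are block graphs.

\paragraph{Search on Infinite Trees.}
A real tree is a metric space in which any two points are joined by a unique arc, and that arc is isometric to an interval. The median of three points is the point common to their three arcs. A \term{tree menu} is a menu identified with a compact subset of a real tree that contains the median of any three of its points, and on which each $u(\cdot,\theta)$ is upper semicontinuous.

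Write $[x,z]$ for the set of options on the arc from $x$ to $z$. Option $x$ is a local maximum if, for every $z\ne x$, there is $y\in[x,z]\setminus\{x\}$ such that $x$ is best in $[x,y]$. The menu is searchable if, for every type, local maxima are optimal and $[x,z]$ consists of optimal options whenever $x$ and $z$ are optimal. For finite menus this is searchability on a graph that is a tree. When the real tree is $\R$, it is the definition of YD.

\section{Characterizations of Searchable Menus}\label{sec:char}

Let $\HH(x,y):=\{\theta:u(x,\theta)\le u(y,\theta)\}$. An ordered triple $(x,y,z)$ of distinct options is \term{nested} if
\[
\HH(y,z)\subseteq\HH(x,y).
\]
Taking complements shows that $(z,y,x)$ is nested if and only if the displayed inclusion holds for strict preferences. The weak and strict inclusions of YD thus say that a triple is nested in both directions. A menu on a graph satisfies \term{incremental nesting} if $(x,y,z)$ is nested whenever $x$ and $z$ are distinct, non-adjacent neighbors of $y$.

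\begin{theorem}\label{thm:char}
\leavevmode
\begin{itemize}
\item[(i)] A tree menu is searchable if and only if every triple $(x,y,z)$ of distinct options with $y\in[x,z]$ is nested.
\item[(ii)] A menu on a graph satisfies incremental nesting if and only if its restriction to every connected induced subgraph is searchable.
\item[(iii)] On a block graph, searchability is equivalent to incremental nesting. On every other connected graph, the equivalence fails in some environment.
\end{itemize}
\end{theorem}

On a line, parts (i) and (iii) give the two assertions of Theorem 1 of YD.

\subsection{Proof Sketch of Theorem~\ref{thm:char}}

Nesting implies that once utility stops rising along a shortest path, it never rises again. This gives sufficiency on any graph. For necessity, suppose that $y$ separates $x$ from $z$ and that some type's utility dips at $y$. The best options on the two sides of $y$ are then local maxima, and they cannot belong to one connected set of optimal options. Block graphs are exactly the graphs in which this separation is always available.

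\subsection{Linear Environments}

With linear preferences, searchability has an exact description on every graph. Let options be pairs $x=(q_x,p_x)\in\R^n\times\R$, let $u(x,\theta)=q_x\cdot\theta-p_x$, and let $\Theta\subseteq\R^n$ be convex with non-empty interior. For a finite menu, let $D_x$ be the set of types for which $x$ is optimal. Call $x$ \term{active} if $D_x$ has non-empty interior. The \term{demand graph} $\Gamma(\M)$ has the active options as vertices, and joins $x$ to $y$ if $D_x\cap D_y\cap\operatorname{int}\Theta$ has dimension $n-1$.

\begin{prop}\label{prop:linear}
If a finite menu $\M$ is searchable on $G$, then $\Gamma(\M)$ is a minor of $G$. If all options are active, then $\M$ is searchable on $G$ if and only if $G$ contains every edge of $\Gamma(\M)$.
\end{prop}

\section{Multiple-Good Monopoly Pricing on Trees}\label{sec:tree}

From now on, $\Theta=\R^n_+$ and options are pairs $(q,p)\in[0,1]^n\times\R$. Types have distribution $\mu$, and ties are broken in the seller's favor.\footnote{For an infinite menu, revenue is the supremum over measurable selections of optimal options.} We write $e_i$ for the $i$th unit vector, $\one$ for the grand bundle, and $|\theta|:=\sum_i\theta_i$. The \term{tiers} of a menu are its options other than the outside option $(0,0)$.

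A \term{ladder} consists of $(0,0)$ and the partial sums of finitely many upgrades $(\lambda_ka_k,\lambda_k)$, where
\[
\lambda_k>0,\qquad a_1\ge a_2\ge\cdots\ge a_m\ge0,\qquad \sum_k\lambda_ka_k\le\one .
\]
A type weakly gains from upgrade $k$ if and only if $a_k\cdot\theta\ge1$. These sets are nested, and so are their strict versions. Hence a ladder is an upgrade menu that is searchable on a line, and its revenue is $\sum_k\lambda_k\,\mu\{a_k\cdot\theta\ge1\}$. A ladder is \term{sparse} if it has at most $n$ tiers and its top tier is the grand bundle.

\begin{theorem}\label{thm:tree}
\leavevmode
\begin{itemize}
\item[(i)] For every distribution $\mu$, the supremum of revenue over searchable tree menus equals the supremum over sparse ladders. If $\mu$ has finite first moments, a sparse ladder attains it.
\item[(ii)] Let $n\ge2$ and let $G$ be a connected graph with a cycle. For some full-support density with finite first moments, a menu searchable on $G$ earns strictly more than every searchable tree menu.
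\end{itemize}
\end{theorem}

Part (i) rests on the following result.

\begin{prop}\label{prop:qc}
Let $(q(\cdot),p(\cdot))$ be an incentive-compatible and individually rational mechanism on $\R^n_+$ with $p$ quasi-convex. There is a nonincreasing $A:(0,\infty)\to\R^n_+$ with $\int_0^\infty A(t)\,dt\le\one$ such that, for every type $\theta$,
\begin{align}
A(t)\cdot\theta&\ge1&&\text{whenever }0<t\le p(\theta),\label{eq:pay}\\
\int_{p(\theta)}^\infty A(t)\,dt&\le\one-q(\theta)&&\text{whenever }p(\theta)\ge0.\label{eq:alloc}
\end{align}
\end{prop}

To interpret this, offer the bundle $Q(t):=\one-\int_t^\infty A$ at each price $t\ge0$. The buyer's payoff is concave in $t$, and by \eqref{eq:pay} it is nondecreasing up to $p(\theta)$. By \eqref{eq:alloc}, $Q(p(\theta))\ge q(\theta)$. So if the original payments are non-negative, every type pays weakly more, receives weakly more of each good, and is weakly better off.

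\subsection{Proof Sketch of Theorem~\ref{thm:tree}}

Consider a tree that leads from the outside option to the bundle $(\frac12,\frac12)$ at price $1$, and then branches to $(1,0)$ at price $3$ and to $(0,1)$ at price $4$. This tree is the demand graph, so the menu is searchable on it and on no line. Per dollar, the first branch adds $\frac14$ of good 1 and the second adds $\frac16$ of good 2. Merge the branches dollar by dollar, keeping what each adds and ignoring what each takes away. The result is the ladder that offers $(\frac12,\frac12)$, $(1,\frac56)$, and $(1,1)$ at prices $1$, $3$, and $4$. No type pays less than before.

The general proof has three steps. \textbf{Step 1} uses Theorem~\ref{thm:char} to show that payments in a searchable tree menu are quasi-convex in the type. \textbf{Step 2} performs the merger through Proposition~\ref{prop:qc}, reading the rate $A_i(t)$ off the types who value only good $i$. \textbf{Step 3} applies the linear program of YD to the resulting ladder.

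\section{Search Graphs with Cycles}\label{sec:cycles}

Now let the seller have constant marginal costs $\kappa\in\R^n_+$, so that option $(q,p)$ yields profit $p-\kappa\cdot q$. Let $\Sc$ be the class of finite menus that are searchable on some graph of cycle rank at most $c$.

\begin{theorem}\label{thm:cycles}
Fix an integer $c\ge0$.
\begin{itemize}
\item[(i)] If $\mu$ has a density and finite first moments, then some menu with at most $n^2+(n+1)c$ tiers maximizes profit over $\Sc$.
\item[(ii)] Let $n\ge2$. Put $N:=n^2+(n+1)c$ if all costs are positive, and $N:=n+(n+1)c$ if $\kappa=0$. In either case, for some full-support density with finite first moments, a menu in $\Sc$ earns strictly more than every menu with fewer than $N$ tiers, searchable or not. Its search graph is a Hasse diagram.
\end{itemize}
\end{theorem}

In the worst case, then, each cycle calls for $n+1$ more tiers. The case $c=0$ also shows that the zero-cost assumption in Theorem~\ref{thm:tree} matters. Merging branches gives away more goods. Once these are costly, an optimal tree can need $n^2$ tiers.

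\subsection{Proof Sketch of Theorem~\ref{thm:cycles}}

For the upper bound, we stretch or shrink each edge of the demand graph without changing its direction. Demand sets stay fixed, so profit is linear in the edge lengths. The cycles of the graph are generated by planar polygons, so each independent cycle removes at most two degrees of freedom. At an extreme point, the remaining ones must be pinned down by the constraints $0\le q_i\le1$. The options with $q_i=1$ are connected and count as one constraint. The options with $q_i=0$ form at most $n+c$ connected groups. Comparing the two counts gives the bound.

For the lower bound, we build a menu for which every count is tight. It has a trunk of $n$ steps, then $c$ polygons with $n+1$ new options each, and, when costs are positive, $n$ branches of $n-1$ steps. A dual flow yields a distribution under which every optimal mechanism uses all of these allocations.

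\section{Concluding Remarks}\label{sec:conclusion}

The optimality of sparse upgrade menus does not depend on the agent searching along a line. It holds whenever there is only one route between any two options, and a bounded number of cycles still bounds the size of an optimal menu.

\paragraph{Future Research Directions.}
At zero cost and with $c\ge1$, our bounds differ by $n^2-n$. The merger behind Theorem~\ref{thm:tree} does not close this gap, because merging branches attached to a cycle can create new cycles. It would also be useful to know how much revenue a given number of cycles can add.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:char}}

Fix a type and write $g:=u(\cdot,\theta)$. Say that $(x,y,z)$ is a \term{valley} if $g(x)>g(y)$ and $g(z)\ge g(y)$. A triple is nested if and only if it is a valley for no type.

\paragraph{Part (i).}
Suppose that the menu is searchable and that $(x,y,z)$ is a valley with $y\in[x,z]$. Delete $y$ from the real tree, and let $B_x$ and $B_z$ be the sets of options in the components of $x$ and $z$. The sets $B_x\cup\{y\}$ and $B_z\cup\{y\}$ are compact. Since $g(x),g(z)\ge g(y)$, the maxima of $g$ on them are attained at some $x^*\in B_x$ and $z^*\in B_z$. An arc from $x^*$ stays in its component unless it reaches $y$, so $x^*$ is a local maximum. The same holds for $z^*$. Both are therefore optimal, and hence so is $y\in[x^*,z^*]$. This contradicts $g(x)>g(y)$.

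Conversely, suppose that there are no such valleys. If $x$ is a local maximum and $g(z)>g(x)$, choose $y\in[x,z]\setminus\{x\}$ with $g(y)\le g(x)$. Then $y\ne z$ and $(z,y,x)$ is a valley. If $x$ and $z$ are optimal and $y\in[x,z]$ is not, then $(x,y,z)$ is a valley. Neither case can occur, so the menu is searchable.

\paragraph{Part (ii).}
Assume incremental nesting. In a connected induced subgraph, take a shortest path $x_0,\dots,x_m$ from a local maximum to a maximizer. If $m\ge1$, then $g(x_1)\le g(x_0)$. Since $x_{k+1}$ and $x_{k-1}$ are not adjacent, $(x_{k+1},x_k,x_{k-1})$ is nested. By induction, $g(x_0)\ge g(x_1)\ge\cdots\ge g(x_m)$. So the whole path consists of maximizers, which gives both requirements of searchability.

Conversely, let $(x,y,z)$ be a valley on an induced path. In this three-option submenu, $x$ and $z$ are local maxima and $y$ is not optimal. The submenu is therefore not searchable.

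\paragraph{Part (iii).}
Nesting implies searchability by part (ii). In a block graph, non-adjacent neighbors $x,z$ of $y$ lie in different components $B_x,B_z$ of $G-y$, since otherwise they would lie on a common cycle. The first paragraph of part (i) now applies, because every path from $x^*$ to $z^*$ passes through $y$.

If $G$ is not a block graph, the vertices of some cycle induce a subgraph that is not complete. That subgraph contains an induced path $x,y,z$. The cycle stays connected after $y$ is deleted, so $x$ and $z$ lie in one component $C$ of $G-y$. Take a single type whose utility is minus the graph distance to $C$, with $x$ as the outside option. The menu is searchable, and $(x,y,z)$ is a valley.\qed

\subsection{Proof of Proposition~\ref{prop:linear}}

In the interior of $D_x$, option $x$ is uniquely optimal, because a non-zero affine function has no local minimum at which it vanishes. Call a type \term{ordinary} if it lies on at most one of the hyperplanes of indifference between options. The other types lie in finitely many affine subspaces of dimension $n-2$. Hence the segment from a generic point to any given $\theta$ consists of ordinary types, except possibly for $\theta$.

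\paragraph{Sufficiency.}
Let all options be active. Suppose that $x$ is not optimal for $\theta$. The segment from a generic point of $\operatorname{int}D_x$ to $\theta$ leaves $D_x$ at an ordinary interior type, and there enters $D_y$ for some neighbor $y$ of $x$ in $\Gamma(\M)$. The affine function $u(y,\cdot)-u(x,\cdot)$ is negative at the start and zero at the crossing, so it is positive at $\theta$. Thus $x$ is not a local maximum.

Next, a small ball around $\theta$ meets only the demand sets of options optimal for $\theta$, and it meets the interior of each. A generic segment between two of these interiors, inside the ball, traces a path in $\Gamma(\M)$. So the optimal options are connected. Hence $\Gamma(\M)$ is connected and $\M$ is searchable on it. Adding edges preserves searchability.

\paragraph{Necessity.}
We prove a version that allows limits. Let $\M^\nu=\{x^\nu_v\}_{v\in V}$ be menus with a common finite label set and bounded allocations. Write $\M^\nu\to\M$ if each $x^\nu_v$ either converges to some $x_v$ or has price tending to $+\infty$, and $\M$ is the set of limits.

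\begin{lemma}\label{lem:minor}
If $\M^\nu\to\M$ and each $\M^\nu$ is searchable on the same graph $G=(V,E)$, then $\Gamma(\M)$ is a minor of $G$.
\end{lemma}

\begin{proof}
For active $x\in\M$, let $V_x:=\{v:x_v=x\}$. Choose $\theta\in\operatorname{int}D_x$ with a unique best option in every $\M^\nu$; this excludes only countably many hyperplanes. For large $\nu$, this type prefers every label in $V_x$ to every other label. Improving paths from $V_x$ therefore stay in $V_x$ and end at the same vertex. So $V_x$ is connected in $G$.

Let $xy$ be an edge of $\Gamma(\M)$ and let $\theta^0\in D_x\cap D_y$ be an ordinary interior type. Near $\theta^0$, indirect utility is $\max\{u(x,\cdot),u(y,\cdot)\}$. An optimal allocation is a subgradient of this function. So the options of $\M$ that are optimal at $\theta^0$ are those on the line segment from $x$ to $y$. Choose $\theta\in\operatorname{int}D_y$ so close to $\theta^0$ that it strictly prefers all these options to all others. For large $\nu$, an improving path from $V_x$ ends in $V_y$ and uses only labels whose limits lie on the segment.

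Hence $G$ has a path from $V_x$ to $V_y$ whose inner vertices have limits strictly between $x$ and $y$. Such a limit has demand set $D_x\cap D_y$, so it is inactive and determines the pair $\{x,y\}$. The inner vertices of the paths for different edges are thus distinct and lie in no set $V_z$. Contracting the sets $V_x$ and these paths yields $\Gamma(\M)$.
\end{proof}

Apply the lemma to a constant sequence. If all options are active, the paths in its proof have no inner vertices, so they are edges of $G$. This completes the proof of Proposition~\ref{prop:linear}.\qed

\subsection{Proof of Proposition~\ref{prop:qc}}

Let $P_i(s):=p(se_i)$ and let $U_i(s)$ be the utility of type $se_i$. By one-dimensional incentive compatibility \citep{Myerson}, $P_i$ is nondecreasing and $U_i$ is Lipschitz, with $sU_i'(s)-U_i(s)=P_i(s)$ almost everywhere. For $t>0$ define
\[
\sigma_i(t):=\inf\{s\ge0:P_i(s)\ge t\},\qquad A_i(t):=1/\sigma_i(t),
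\]
where $\inf\varnothing=\infty$ and $1/\infty=0$. Individual rationality gives $\sigma_i(t)\ge t$. So $A$ is finite and nonincreasing.

Let $(q^0,p^0)$ be the outside option, or any assigned option with $p^0\ge0$. The function $f(s):=(U_i(s)+p^0)/s$ has derivative $(P_i(s)-p^0)/s^2$ almost everywhere. It is at least $q^0_i$, since type $se_i$ can choose $(q^0,p^0)$. It is at most $1$ on the interval where $P_i(s)>p^0$, since $U_i(s)+P_i(s)\le s$. By Tonelli's theorem,
\[
\int_{p^0}^\infty A_i(t)\,dt=\int_{p^0}^\infty\int_{\sigma_i(t)}^\infty\frac{ds}{s^2}\,dt=\int_{\{P_i>p^0\}}f'(s)\,ds\le1-q^0_i .
\]
This proves \eqref{eq:alloc}, and the outside option gives $\int_0^\infty A\le\one$.

For \eqref{eq:pay}, suppose that $A(t)\cdot\theta<1$. Choose weights $\alpha_i>\theta_iA_i(t)$ that sum to one. Then $\theta=\sum_i\alpha_i(\theta_i/\alpha_i)e_i$ and $\theta_i/\alpha_i<\sigma_i(t)$. So $\theta$ is a convex combination of types that pay less than $t$, and quasi-convexity gives $p(\theta)<t$.\qed

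\subsection{Compactness and Smoothing}\label{app:compact}

Let $\Pi(\M,\mu)$ denote expected profit, which is revenue when $\kappa=0$.

\begin{lemma}\label{lem:compact}
Let $\mu^\nu\to\mu$ weakly, with $|\theta|$ uniformly integrable. Let $\M^\nu$ be menus with at most $m$ tiers and lowest price zero. Along a subsequence, $\M^\nu\to\M$ for a menu $\M$ with at most $m$ tiers, and $\Pi(\M,\mu)\ge\limsup_\nu\Pi(\M^\nu,\mu^\nu)$. If the $\M^\nu$ are ladders, some ladder with at most $m$ tiers has the same revenue as $\M$.
\end{lemma}

\begin{proof}
A convergent subsequence exists because $[0,1]^n\times[0,\infty]$ is compact. The limit retains a zero price and has at most $m$ tiers. By Skorokhod's theorem, take random types $\theta^\nu\to\theta$ almost surely, with laws $\mu^\nu$ and $\mu$. The option chosen by $\theta^\nu$ has price, and hence profit, at most $|\theta^\nu|$. Each cluster point of these options belongs to $\M$ and is optimal for $\theta$. The inequality follows from Fatou's lemma and uniform integrability.

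For ladders, let $(d_k,\lambda_k)$ be the limits of the upgrades that precede the first one whose price diverges. They satisfy $\lambda_ld_k\ge\lambda_kd_l$ for $k<l$. So a non-zero upgrade with zero price precedes all upgrades with positive price. Deleting the zero-price upgrades therefore leaves a ladder and changes no type's payment.
\end{proof}

We also use the following \term{smoothing}. Suppose that $\mu$ has finite support and that each atom chooses an active option of $\M$. Spread each atom uniformly over a ball that lies in the demand set of its option and within distance $1/\nu$ of the atom. Then mix in, with weight $1/\nu$, a fixed full-support density with finite first moments. The resulting $\mu^\nu$ have full-support densities, satisfy the hypotheses of Lemma~\ref{lem:compact}, and have $\Pi(\M,\mu^\nu)\to\Pi(\M,\mu)$.

\subsection{Proof of Theorem~\ref{thm:tree}}

\subsubsection{Proof of Part (i)}

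Fix a searchable tree menu. Let $\bar p(\theta)\le|\theta|$ be the supremum of the prices of the options that are optimal for $\theta$.

\paragraph{Step 1.}
We claim that $\bar p$ is quasi-convex. Let $\theta$ be a convex combination of $\theta^1$ and $\theta^2$. Let $x,x^1,x^2$ be optimal for $\theta,\theta^1,\theta^2$, and let $y$ be their median. Type $0$ has utility $-p$, so Theorem~\ref{thm:char}(i) gives $p_y\le\max\{p_{x^1},p_{x^2}\}$. If $y=x$, it follows that
\begin{equation}\label{eq:qc}
p_x\le\max\{\bar p(\theta^1),\bar p(\theta^2)\}.
\end{equation}
Suppose $y\ne x$. Since $\theta$ weakly prefers $x$ to $y$, so does $\theta^j$ for some $j$. Either $y=x^j$ or $(x^j,y,x)$ is nested. In both cases $u(x,\theta^j)\ge u(y,\theta^j)\ge u(x^j,\theta^j)$. Thus $x$ is optimal for $\theta^j$, and \eqref{eq:qc} holds again. Taking the supremum over $x$ proves the claim.

\paragraph{Step 2.}
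Assign to each $\theta$ a limit of optimal options whose prices tend to $\bar p(\theta)$. This is an incentive-compatible and individually rational mechanism with payment rule $\bar p$. Let $A$ be given by Proposition~\ref{prop:qc}, and put $b(t):=\mu\{A(t)\cdot\theta\ge1\}$. By \eqref{eq:pay}, the revenue of the menu is at most $\int_0^\infty b(t)\,dt$.

For $\delta>0$, set $\lambda_k:=\delta$ and $a_k:=A(k\delta)$ for $1\le k\le\delta^{-2}$. Since $A$ is nonincreasing, $\sum_k\lambda_ka_k\le\int_0^\infty A\le\one$, so this is a ladder. Its revenue is $\sum_k\delta\,b(k\delta)$. Since $b$ is nonincreasing and bounded, this tends to $\int_0^\infty b$ as $\delta\to0$, even if the integral is infinite.

\paragraph{Step 3.}
This step follows YD. Given a ladder, discard the upgrades with $a_k=0$ and maximize $\sum_k\lambda_k\,\mu\{a_k\cdot\theta\ge1\}$ over the polytope $\{\lambda\ge0:\sum_k\lambda_ka_k\le\one\}$. An optimal vertex has at most $n$ positive entries. Add all unused capacity to the first surviving upgrade, at an unchanged price. If none survives, offer the grand bundle at price $1$. The result is a sparse ladder with weakly higher revenue.

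Ladders are searchable tree menus, so the two suprema agree. If first moments are finite, apply Lemma~\ref{lem:compact} with $\mu^\nu=\mu$ to a maximizing sequence of sparse ladders, and apply Step 3 to the limit.

\subsubsection{Proof of Part (ii)}

Let $G$ contain a cycle of length $m$. Use only goods 1 and 2. Take the bundles $(0,0)$, $(1,0)$, $(1,1)$, and $(s^2,s)$ for $m-3$ distinct values $s\in(0,1)$, each at price $q_1+q_2$. They are the vertices of a convex polygon. In the $(\theta_1,\theta_2)$-plane, the demand sets are its normal cones translated to $(1,1)$. So the demand graph is the boundary cycle of the polygon.

Place these options along the cycle of $G$ in that order. At the other vertices, offer the empty bundle at distinct prices above $2$ that increase with the distance to the cycle. For every type, each added option has a strictly better neighbor. By Proposition~\ref{prop:linear}, the resulting menu $\M$ is searchable on $G$.

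Let $\mu$ put equal mass on $e_1$ and $e_1+e_2$. Under $\M$ these types pay $1$ and $2$, which is their entire surplus. No ladder does the same. Indeed, the upgrades bought by $e_1$ would have $a_{k,1}\ge1$ and total price $1$, so they would exhaust good 1. The further upgrades bought by $e_1+e_2$ would then have $a_{k,2}\ge1$ and total price $1$, so they would exhaust good 2. This forces $a_{1,2}=0$, contrary to $a_1\ge a_k$.

Let $\mu^\nu$ be the smoothings of $\mu$. If for every $\nu$ some sparse ladder earned at least $\Pi(\M,\mu^\nu)$, then Lemma~\ref{lem:compact} would give a ladder that extracts the entire surplus under $\mu$. So for some $\nu$, the menu $\M$ beats every sparse ladder. By part (i), it beats every searchable tree menu.\qed

\subsection{Proof of Part (i) of Theorem~\ref{thm:cycles}}

Call a menu \term{reduced} if all its options are active and its lowest price is zero. Deleting inactive options preserves indirect utility and, since $\mu$ has a density, profit. Raising all prices by the same amount until the lowest is zero preserves choices. By Proposition~\ref{prop:linear}, every menu in $\Sc$ can thus be replaced by a reduced one in $\Sc$ with at least the same profit.

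Among all such replacements, take $\M$ with the fewest options. Let $\Gamma:=\Gamma(\M)$ have edge set $E$ and cycle rank $\gamma\le c$. Fix an option $r$ with $p_r=0$.

\paragraph{Step 1: Deformations.}
Let $L$ be the vector space of families $(x')_{x\in\M}$ in $\R^{n+1}$ such that $r'$ has price zero and, for every edge $xy$,
\[
y'-x'=\lambda_{xy}(y-x)\quad\text{for some }\lambda_{xy}\in\R .
\]
We claim that
\begin{equation}\label{eq:dimlow}
\dim L\ge n+|E|-2\gamma=n+|\M|-1-\gamma .
\end{equation}

The demand sets form a polyhedral subdivision of $\Theta$. Represent a cycle of $\Gamma$ by a generic closed polygonal curve in $\operatorname{int}\Theta$, and fill the curve with the cone from a generic interior point. This cone misses all faces of dimension below $n-2$, and it meets those of dimension $n-2$ transversally in finitely many points. The cycle is therefore a signed sum of the cycles of demand sets around these points. So the $\gamma$-dimensional real cycle space of $\Gamma$ has a basis of cycles around $(n-2)$-dimensional faces.

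The payoffs of the options on such a cycle agree on an affine set of dimension $n-2$. Hence the differences between these options lie in a two-dimensional subspace. Now, an allocation for $r'$ and a vector $\lambda\in\R^E$ define an element of $L$ exactly when the scaled increments sum to zero around each basis cycle. Each basis cycle imposes at most two independent equations. This proves \eqref{eq:dimlow}.

\paragraph{Step 2: An extreme point.}
Let $P\subseteq L$ be given by $\lambda\ge0$ and by the requirement that all allocations lie in $[0,1]^n$. Distinct active options have distinct allocations, so $P$ is a bounded polyhedron. It contains $\M$.

At a point of $P$ with all $\lambda_{xy}>0$, every type ranks adjacent options as it does in $\M$. Since $\M$ is searchable on $\Gamma$, the new menu has the same demand sets and is searchable on $\Gamma$. Every point of $P$ is a limit of such points. So throughout $P$, option $x'$ is optimal on $D_x$, and by Lemma~\ref{lem:minor} the new demand graph is a minor of $\Gamma$. Type $0$ still finds $r'$ optimal. Every point of $P$ therefore defines a reduced menu in $\Sc$, and its profit $\sum_x\mu(D_x)(p_{x'}-\kappa\cdot q_{x'})$ is linear on $P$.

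Take a vertex of $P$ that maximizes profit. By the minimality of $|\M|$, no two options coincide there, so all $\lambda_{xy}$ are positive. Replacing $\M$ by this vertex changes neither $\Gamma$ nor $L$. As $\M$ is now a vertex, the binding constraints $q_{x,i}\in\{0,1\}$ have rank $\dim L$ on $L$.

\paragraph{Step 3: Counting constraints.}
Fix a good $i$. If adjacent options have the same $q_i$, they do so throughout $L$. So each connected component of $\{x:q_{x,i}=1\}$ or of $Z_i:=\{x:q_{x,i}=0\}$ contributes at most one to the rank.

For large $s$, type $se_i$ strictly prefers any option with higher $q_i$. Improving paths for this type cannot leave $\{x:q_{x,i}=1\}$ or $\M\setminus Z_i$, and they end in a connected set of optimal options. So each of these two sets is empty or connected. In particular, the upper constraints contribute at most $n$ in total.

Consider the components of $Z_i$ that do not contain $r$. Each is joined to $\M\setminus Z_i$ by at least one edge. Keeping one such edge per component and deleting the rest leaves $\Gamma$ connected. So at most $\gamma$ components have two or more such edges.

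Let $C$ be a component with exactly one, say $xy$ with $x\in C$. If a type strictly prefers $x$ to $y$, its improving path from $x$ stays in $C$. Its optimal options are connected and exclude $y$, so they all lie in $C$. Since $r\notin C$ is optimal for type $0$, we get $p_x\ge p_y$. As $x$ is active, it follows that $q_{x,l}>q_{y,l}$ for some good $l$, and necessarily $l\ne i$. For large $s$, all optimal options of type $se_l$ then lie in $C$. Each $l$ can serve only one component, so there are at most $n-1$ components of this kind.

Let $\zeta$ be the number of goods $i$ with $r\in Z_i$. We have shown that $\dim L\le n+n(\gamma+n-1)+\zeta$. With \eqref{eq:dimlow}, this gives
\[
|\M|-1\le n^2+(n+1)\gamma-(n-\zeta).
\]
If $r$ is the outside option, the menu has $|\M|-1$ tiers. Otherwise $\zeta\le n-1$, and it has at most $|\M|$ tiers. In both cases there are at most $n^2+(n+1)c$ tiers.

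\paragraph{Step 4: Existence.}
Take a maximizing sequence of reduced menus that obey this bound. Along a subsequence they share a search graph. By Lemmas~\ref{lem:minor} and~\ref{lem:compact}, a limit menu obeys the bound, earns at least the supremum, and has a demand graph of cycle rank at most $c$. By Proposition~\ref{prop:linear}, its active options form an optimal menu in $\Sc$.\qed

\subsection{Proof of Part (ii) of Theorem~\ref{thm:cycles}}

Multiplying costs, types, and prices by a common positive factor does not change the problem. When costs are positive, we may therefore take $\kappa$ as close to $0$ as we wish.

\subsubsection{Construction of the Menu}

A \term{base} of a menu is a uniquely cheapest option with price zero. A \term{peak} is an option with strictly more of every good than any other option. A peak is uniquely optimal whenever $|\theta|\ge R$, for some $R$.

Suppose that the base of a second menu has the same allocation as this peak. Multiply the prices in the second menu by a factor $K$ so large that its base is uniquely optimal in it whenever $|\theta|\le R$. Then add the price of the peak to these prices and take the union of the two menus. We call this \term{splicing}. Types with $|\theta|\le R$ choose as in the first menu, and types with $|\theta|\ge R$ choose as in the rescaled second menu. So the two demand graphs are glued at one vertex, and a peak of the second menu is a peak of the union. We splice three kinds of pieces.

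\paragraph{The trunk.}
Given a strictly positive $v$, write it as a sum of $n$ linearly independent, strictly positive vectors, such as $\operatorname{diag}(v)(\one+e_k)/(n+1)$. Starting from the outside option, splice $n$ two-option menus with these increments. The result is a path whose peak has allocation $v$.

\paragraph{A polygon.}
Let $\xi_1:=-1$ and $\xi_i:=i-1$ for $i\ge2$. Given a strictly positive $v$, map the point $(s,t)\in\R^2$ to the option with price $t$ and
\[
q_i(s,t):=v_i\,\frac{t-2\xi_is+\xi_i^2}{\xi_i^2}.
\]
Offer the images of $(0,0)$, of $(\xi_j,\xi_j^2)$ for $j=1,\dots,n$, and of $(0,n^2)$. These points are the vertices of a convex polygon. The first is the base, with allocation $v$. At $(\xi_j,\xi_j^2)$ we have $q_i=v_i(\xi_i-\xi_j)^2/\xi_i^2$, which vanishes exactly for $i=j$. We call these $n$ options \term{side options}. The last point is a peak, with $q_i=v_i(1+n^2/\xi_i^2)$. Prices rise strictly along both sides of the polygon from base to peak.

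The utility of type $\theta$ from $(s,t)$ is
\[
\theta\cdot v+\alpha(\theta)s+(\beta(\theta)-1)t,\qquad \alpha(\theta):=-2\sum_i\frac{\theta_iv_i}{\xi_i},\quad \beta(\theta):=\sum_i\frac{\theta_iv_i}{\xi_i^2}.
\]
The linear map $(\alpha,\beta)$ has rank two and takes the value $(0,1)$ at some strictly positive type. So all options are active, and the demand graph is the boundary cycle.

Let $z$ be strictly positive with $\alpha(z)\ne0$. As $\tau$ rises from $0$, the vector $(\tau\alpha(z),\tau\beta(z)-1)$ turns strictly monotonically away from $(0,-1)$. Hence the choice of type $\tau z$ moves from base to peak along one side, one edge at a time. It uses the right side if $z$ is near $e_1$, where $\alpha>0$, and the left side if $z$ is near $e_n$, where $\alpha<0$.

\paragraph{The crown.}
The base has allocation $\frac34\one$, and there is one branch for each good $i$. List the goods other than $i$ and $i+1$ (modulo $n$) as $j_1,\dots,j_{n-2}$. Define $w_{i,1},\dots,w_{i,n-1}\in\R^n$ by
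\[
w_{i,k+1}=w_{i,k}-e_{j_k},\qquad \frac1{n-1}\sum_kw_{i,k}=e_i-3\sum_{j\ne i}e_j .
\]
These vectors are linearly independent. Each has coordinate $i$ equal to $1$, coordinate $i+1$ equal to $-3$, and all other coordinates in $(-4,-2)$. Step $k$ on branch $i$ adds $(w_{i,k},k)/(4(n-1))$ to the current option. The branch ends at the allocation $e_i$, and its earlier allocations lie in $(0,1)^n$.

Step $k$ is weakly beneficial if and only if $w_{i,k}\cdot\theta\ge k$. In that case all earlier steps on the branch are strictly beneficial. Moreover $\theta_i>2\theta_j$ for all $j\ne i$, so every step on every other branch is strictly harmful. Thus the optimal options are always a single option or the two ends of a step. Type $ke_i$ is indifferent across step $k$ of branch $i$. It follows that all options are active and that the demand graph consists of the $n$ branches.

\paragraph{Assembly.}
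Put $\rho:=1$ if $\kappa=0$, and $\rho:=\frac34$ if costs are positive. Take the trunk with $v_i=\rho(1+n^2/\xi_i^2)^{-c}$ and splice on $c$ polygons. We call the result the \term{stem}. Its peak has allocation $\rho\one$. If costs are positive, splice on the crown, and call the peak of the stem the \term{fork}. In this last splice $K>R$, because type $Ke_i$ is indifferent across the first step of branch $i$.

The resulting menu $\M$ has exactly $N$ tiers, all its options are active, and its demand graph has cycle rank $c$. So $\M\in\Sc$. Direct each edge toward the higher price. Both sides of each polygon contain a side option, so no edge is implied by transitivity, and the graph is a Hasse diagram.

\subsubsection{Construction of the Distribution}

Choose strictly positive, linearly independent vectors $z^1,\dots,z^n$ near $e_1$, and likewise $z^{n+1},\dots,z^{2n}$ near $e_n$. Put $Z:=\sum_lz^l$. The choices along the ray through $z^l$ trace a directed path through the stem, which we call \term{track} $l$. If there is a crown, we also run $n$ tracks along each branch.

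Each track places one \term{index} on each of its edges. An index on the edge $x\to y$ \term{leaves} $x$ and \term{enters} $y$. For $\eps\in[0,1)$, define weights $\omega_{jk}$ for indices $j$ leaving and $k$ entering the same option. All other weights are zero.
\begin{itemize}
\item At the fork, $\omega_{jk}:=z^l_i/Z_i$ if $j$ is on branch $i$ and $k$ is on stem track $l$.
\item At any other option, with $h$ tracks passing through it, $\omega_{jk}:=1-\eps+\eps/h$ if $j$ and $k$ are on the same track, and $\omega_{jk}:=\eps/h$ otherwise.
\end{itemize}
Then $\sum_k\omega_{jk}=1$ unless $j$ leaves the outside option.

For each good $i$, choose affinely independent vectors $b^{i,1},\dots,b^{i,n}$ with coordinate $i$ zero and all other coordinates positive. For an index $k$ on the $l$th track of the stem or of a branch, let
\[
\Phi_k:=\begin{cases}
z^l&\text{if $k$ enters the grand bundle (when $\kappa=0$)},\\
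(Z_i/n)e_i-\eps b^{i,l}&\text{if $k$ enters the end of branch $i$},\\
-\eps e_i&\text{if $k$ enters a side option with $q_i=0$},\\
0&\text{otherwise}.
\end{cases}
\]
Define vectors $z_k$ recursively, from the most expensive options downward, by
\[
z_k:=\Phi_k+\sum_j\omega_{jk}z_j .
\]
If the edge of $k$ has increments $(\Delta q,\Delta p)$, put
\[
F_k:=\frac{\Delta q\cdot z_k}{\Delta p-\kappa\cdot\Delta q},\qquad \theta_k:=\kappa+\frac{z_k}{F_k},\qquad m_k:=F_k-\sum_j\omega_{jk}F_j .
\]
By construction, $\theta_k$ is indifferent between the two ends of its edge.

\begin{lemma}\label{lem:flow}
For $\kappa$ small enough, and then $\eps>0$ small enough:
\begin{itemize}
\item[(a)] $F_k>0$, $m_k>0$, and $\theta_k\in\Theta$ for every $k$;
\item[(b)] the optimal options of $\theta_k$ in $\M$ are exactly the two ends of its edge;
\item[(c)] every edge carries $n$ affinely independent types;
\item[(d)] if $k$ enters $x$, then coordinate $i$ of $\Phi_k$ is positive when $q_{x,i}=1$, negative when $q_{x,i}=0$, and zero otherwise.
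\end{itemize}
\end{lemma}

\begin{proof}
First set $\kappa=0$ and $\eps=0$. Then $z_k=(Z_i/n)e_i$ on branch $i$, and $z_k=z^l$ on stem track $l$. The type $\theta_k=z_k/F_k$ is the point at which the ray through $z_k$ switches between the ends of the edge of $k$. So (b) holds, and $F_k$ is positive and strictly decreasing along each track. This gives $m_k>0$ except at the fork. There, $F_k=|z^l|/|\theta_k|>|z^l|/R$, whereas $\sum_j\omega_{jk}F_j=|z^l|/K$. Since $K>R$, we get $m_k>0$ as well.

These strict inequalities persist for small $\kappa$. At $\eps=0$, all types are strictly positive: on the stem because $z^l$ is, and on the crown because $\kappa$ is. So (a) and (b) persist for small $\eps>0$.

For (c), it suffices that each edge carry $n$ linearly independent vectors $z_k$. On the stem this holds by continuity. On the last edge of a branch it holds because the $b^{i,l}$ are affinely independent and $\eps>0$. It passes to the earlier edges of the branch because the weight matrices there are invertible. Part (d) is immediate from the definition of $\Phi_k$.
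\end{proof}

Let $\mu$ put mass proportional to $m_k$ on $\theta_k$.

\subsubsection{Optimal Mechanisms under This Distribution}

Consider any incentive-compatible and individually rational assignment of options $x_k=(q_k,p_k)$ to the types $\theta_k$. Put $\pi_k:=p_k-\kappa\cdot q_k$. Since $F_j(\theta_j-\kappa)=z_j$, the incentive and participation constraints read
\[
F_j(\pi_j-\pi_k)\le z_j\cdot(q_j-q_k)\qquad\text{and}\qquad F_j\pi_j\le z_j\cdot q_j .
\]
Sum the first with weights $\omega_{jk}$, and add the second for each $j$ that leaves the outside option. This gives
\begin{equation}\label{eq:dual}
\sum_km_k\pi_k\le\sum_k\Phi_k\cdot q_k\le\sum_k\max_{q\in[0,1]^n}\Phi_k\cdot q .
\end{equation}
By Lemma~\ref{lem:flow}(b) and (d), both inequalities are equalities when each index receives the option it enters. So $\M$ is optimal under $\mu$ among all menus.

Now take any optimal assignment. Equality in \eqref{eq:dual} has three consequences:
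\begin{itemize}
\item[(E1)] If $j$ leaves and $k$ enters the same option, then $\theta_j$ is indifferent between $x_j$ and $x_k$.
\item[(E2)] If $j$ leaves the outside option, then $\theta_j$ gets zero utility.
\item[(E3)] If $k$ enters $x$ and $q_{x,i}\in\{0,1\}$, then $q_{k,i}=q_{x,i}$.
\end{itemize}

\paragraph{Step 1.}
We claim that any two indices $k,k'$ entering the same option $x$ receive the same assignment. If no edge leaves $x$, then $q_x\in\{0,1\}^n$. In that case (E3) gives $q_k=q_{k'}$, and incentive compatibility gives $p_k=p_{k'}$.

Otherwise take an edge $x\to y$. By (E1), the affine function $f:=u(x_k,\cdot)-u(x_{k'},\cdot)$ vanishes at all types on this edge. By Lemma~\ref{lem:flow}(c), $f$ is a multiple of $u(y,\cdot)-u(x,\cdot)$. By Lemma~\ref{lem:flow}(b), the latter function is negative at both $\theta_k$ and $\theta_{k'}$. Incentive compatibility requires $f(\theta_k)\ge0\ge f(\theta_{k'})$, so $f=0$. This proves the claim.

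Write $x'$ for the common assignment, and put $x':=x$ for the outside option. For every edge $x\to y$, the types on that edge are indifferent between $x'$ and $y'$, by (E1) and (E2). By Lemma~\ref{lem:flow}(c), $y'-x'$ is a multiple of $y-x$.

\paragraph{Step 2.}
Let $\delta_x:=q_{x'}-q_x$. We show that $\delta$ vanishes everywhere. We know that $\delta_y-\delta_x$ is a multiple of $q_y-q_x$ on every edge, and that $\delta_{x,i}=0$ whenever $q_{x,i}\in\{0,1\}$.

If $\kappa=0$, then $\delta=0$ at the peak of the stem, which is the grand bundle. If costs are positive, then $\delta=0$ at the end of each branch. So the value $d$ of $\delta$ at the fork lies in the span of $w_{i,1},\dots,w_{i,n-1}$ for each $i$. This gives $d_{i+1}=-3d_i$ for all $i$ modulo $n$. Hence $d_i=(-3)^nd_i$, and $d=0$. The steps of a branch are linearly independent, so $\delta=0$ along every branch.

Next suppose that $\delta=0$ at the peak of a polygon. Let $x\to y$ be an edge from the side option with $q_{x,i}=0$, and suppose that $\delta_y=0$. Then $\delta_x$ is a multiple of $q_y-q_x$, whose coordinate $i$ is positive. Since $\delta_{x,i}=0$, we get $\delta_x=0$. So $\delta$ vanishes down both sides. At the base, $\delta$ is a multiple of each of two non-parallel increments, and hence is zero. By induction, $\delta=0$ on all polygons.

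Finally, $\delta=0$ at both ends of the trunk, whose increments are linearly independent. So $\delta=0$ on the trunk. Every optimal assignment therefore uses the $N$ distinct non-zero allocations of $\M$.

\subsubsection{Completion of the Proof}

Let $\mu^\nu$ be the smoothings of $\mu$ from Appendix~\ref{app:compact}. Suppose that for every $\nu$ some menu with fewer than $N$ tiers earns at least $\Pi(\M,\mu^\nu)$. We may take its lowest price to be zero: if that price is negative, drop the unused outside option and raise all prices equally. Lemma~\ref{lem:compact} then gives a menu with fewer than $N$ tiers that earns at least $\Pi(\M,\mu)$ under $\mu$. We have just shown that this is impossible. So for some $\nu$, the menu $\M$ earns strictly more under $\mu^\nu$ than every menu with fewer than $N$ tiers.\qed

\end{document}
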